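\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\PP{\mathbb{P}}
\def\FF{\mathbb{F}}
\def\RC{\mathcal{R}}
\def\VV{\mathcal{V}}
\def\cl{\operatorname{cl}}

\title{Cardinality of Rauzy classes for quadratic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the irreducible generalized permutations with given singularities. This gives the cardinality of every Rauzy class in every connected stratum of quadratic differentials, and extends Delecroix's formula for Abelian differentials. We also approximate the cardinality of every non-hyperelliptic Rauzy class without marked points by a closed expression, uniformly in the stratum. For $d$ letters the relative error is $O(d^{-1})$ in the Abelian case and $O(d^{-1/2})$ in the quadratic case, where it is optimal.
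\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{generalized permutation} on $d$ letters is a table with two non-empty lines in which each letter occurs twice, taken up to renaming of the letters. An example is $\binom{A\,B\,B}{C\,C\,A}$. These tables encode the linear involutions of Danthony and Nogueira \cite{DN}, which include the first return maps of vertical foliations of quadratic differentials. A letter is a \emph{top double} (resp.\ \emph{bottom double}) if it occurs twice in the top (resp.\ bottom) line. A table without doubles is an ordinary permutation, and we call the other tables \emph{quadratic}.

\begin{definition}
A system of \emph{lengths} assigns a positive number $\lambda_\alpha$ to each letter, so that both lines have the same sum. A system of \emph{heights} assigns a real number $\tau_\alpha$ to each letter, so that both lines have the same sum, the proper partial sums from the left of the top line are positive, and those of the bottom line are negative. A generalized permutation is \emph{irreducible} if it admits lengths and heights.
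\end{definition}

Boissy and Lanneau \cite{BL} characterized irreducibility combinatorially. They showed that Rauzy induction partitions the irreducible generalized permutations into \emph{Rauzy classes}, which were then classified by Boissy \cite{Boi}.

For ordinary permutations, Rauzy \cite{Rau} found that the hyperelliptic class has $2^{d-1}-1$ elements. Delecroix \cite{Del} gave a recursive formula for all the other classes, and Boissy \cite{Boi2} deduced the labeled version. For quadratic differentials, we know only of values obtained by listing the classes in small genus \cite{Zor,BL}. The purpose of this article is to give a formula in the quadratic case, and to determine the size of Rauzy classes in both cases.

\section{Main results}

Lengths and heights define a flat surface, called a \emph{suspension}, glued from two broken lines with sides $(\lambda_\alpha,\tau_\alpha)$. The \emph{profile} $p$ is the list of its cone angles divided by $\pi$. It is a partition of $2d-2$, in which a part $1$ is a pole and a part $2$ is a marked point. We write $p=(m)\uplus p'$, where the \emph{left part} $m$ comes from the left endpoint. Let $N(m,p')$ be the number of irreducible quadratic generalized permutations with these data. When the stratum with profile $p$ is connected, they form one Rauzy class (Theorem~\ref{thm:class}).

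Our formula uses the following notation. Let $\VV_k$ be the space of formal series in the monomials $P\,u^\ell[\rho]$. Here $P$ is a monomial in $x_0,x_1,\dots$, $u^\ell=u_1^{\ell_1}\cdots u_k^{\ell_k}$, and $\rho\in S_k$. We set $\deg u_i=1$, $\deg x_r=r$, and write $1$ for $[\mathrm{id}]$. We picture a monomial as $k$ \emph{strands}, the $i$-th one having length $\ell_i$ and running from entry $i$ to exit $\rho(i)$. Define
\begin{align}
\partial_i\bigl(Pu^\ell[\rho]\bigr)={}&\sum_{r\ge1} r\,u_i^{r+2}\,\frac{\partial P}{\partial x_r}\,u^\ell[\rho]
+\sum_{a=0}^{\ell_i}x_{a+1}\,u_i^{1-a}\,Pu^\ell[\rho]\notag\\
&+\sum_{j\ne i}\sum_{a=0}^{\ell_j}u_i^{\ell_j-\ell_i-a+1}\,u_j^{\ell_i-\ell_j+a+1}\,Pu^\ell[\rho\circ(i\,j)].\label{eq:partial}
\end{align}
On $\VV_4$, for $i=1,2$, define $\nabla_i$ by the same formula with three changes. The first sum is halved. In the second sum $a$ is odd. In the third sum $a$ is odd if $j\le2$ and even if $j\ge3$.

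These operators raise the degree by $2$. Hence the following equations determine $M,M'\in\VV_2$ and $K,K',E\in\VV_4$:
\begin{equation}\label{eq:series}
\begin{aligned}
M&=1+\partial_1M+(\partial_2M)|_{u_1=0},& M'&=1+\partial_1M',\\
K&=1+\nabla_1K+(\nabla_2K)|_{u_1=0},\qquad& K'&=E+\nabla_1K',\qquad E=K|_{u_1=u_4=0}.
\end{aligned}
\end{equation}
A subscript $\circ$ selects the terms divisible by $u_1u_2$ in $\VV_2$, and those divisible by $u_1u_4$ in $\VV_4$.

A monomial $\kappa\in\VV_4$ acts on a monomial $\omega\in\VV_2$ as follows. Connect the exits $1,2$ of $\kappa$ to the entries $1,2$ of $\omega$, and the exits $1,2$ of $\omega$ to the entries $3,4$ of $\kappa$. Rename the exits $3,4$ of $\kappa$ as $1,2$. Lengths add, the factors $P$ multiply, and each closed loop of length $r$ is replaced by $x_r$. The series $K$, $K'$ and $E$ thus become invertible operators on $\VV_2$, with $K^{-1}=\sum_{r\ge0}(1-K)^r$. Finally, put
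\[
\cl\bigl(Pu_1^au_2^b[(1\,2)]\bigr)=P\,x_{a-1}\,y_{b-1},\qquad
\cl\bigl(Pu_1^au_2^b[\mathrm{id}]\bigr)=P\,y_{a+b-2}\qquad(a,b\ge1).
\]

\begin{theorem}\label{thm:exact}
Write $x_{p'}=\prod_{k\in p'}x_k$ and $\Phi(K,M)=E^{-1}\bigl(M_\circ-K_\circ K^{-1}M\bigr)$. Then
\[
\sum_{m,p'}N(m,p')\,y_m\,x_{p'}=\cl\bigl(\Phi(K,M)-2\,\Phi(K',M')\bigr).
\]
\end{theorem}

Poles and marked points are allowed. The series have $e^{O(\sqrt d)}$ terms of degree at most $2d$. So all the numbers $N(m,p')$ with $d$ letters are computed in $e^{O(\sqrt d)}$ operations, whereas there are $(2d-1)(2d-1)!!$ generalized permutations. Forgetting the profile gives a scalar formula.

\begin{corollary}\label{cor:total}
The generating series of irreducible quadratic generalized permutations is
\[
\Phi(K,M)-2\,\Phi(K',M')=4t^3+86t^4+1572t^5+\cdots,
\]
where $E=\sum n!\,t^n$ and, with $H_n=1+\frac12+\dots+\frac1n$,
\begin{align*}
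K&=\textstyle\sum_{n\ge0}(n+1)^2n!\,t^n,&K_\circ&=\textstyle\sum_{n\ge1}n^2n!\,t^n,\\
M&=\textstyle\sum_{n\ge0}(2n+1)!!\,t^n,&M_\circ&=\textstyle\sum_{n\ge1}(2n-1)(2n-1)!!\,t^n,\\
K'&=\textstyle\sum_{n\ge0}(n+1)!\,H_{n+1}t^n,&K'_\circ&=\textstyle\sum_{n\ge1}(n+1)!\,(H_{n+1}-1)t^n,\\
M'&=\textstyle\sum_{n\ge0}2^nn!\,t^n,&M'_\circ&=\textstyle\sum_{n\ge1}(2^nn!-(2n-1)!!)\,t^n.
\end{align*}
\end{corollary}

We now turn to the size of the classes. Let $z_{p'}=\prod_i i^{e_i}e_i!$, where $e_i$ is the multiplicity of $i$ in $p'$. Put $D_k(t)=(1+t)^k-(1-t)^k$ and
\[
W(m,p')=\frac{d!}{2^{d+1}z_{p'}}\,\bigl(3\,\Pi_{d+1}+\Pi_{d-1}\bigr),
\qquad\text{where}\quad
\sum_j\Pi_jt^j=D_{m+1}\prod_{k\in p'}D_k.
\]

\begin{theorem}\label{thm:quad}
There are absolute constants $C,c>0$ with the following property. Let $\RC$ be a Rauzy class with $d$ letters and profile $(m)\uplus p'$, in a non-hyperelliptic component of a stratum of quadratic differentials without marked points. Then
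\[
(1-Cd^{-1/2})\,W(m,p')\le|\RC|\le W(m,p').
\]
If there is no pole and $d\ge C$, then $|\RC|\le(1-cd^{-1/2})\,W(m,p')$. If the number $f$ of poles is $O(\sqrt d)$, then
\[
|\RC|=\frac{2\,(2d-1)!!}{z_{p'}}\Bigl(e^{-f^2/4d}+O(d^{-1/2})\Bigr).
\]
\end{theorem}

The first estimate holds for every genus and every number of poles. In the next statement and its proof, angles are measured in units of $2\pi$, as in \cite{Del}.

\begin{theorem}\label{thm:ab}
Let $\RC$ be a non-hyperelliptic Rauzy class of permutations of $d$ letters, without marked points, with profile $(m)\uplus p'$. Let $\varepsilon=2$ if all parts are odd and $\varepsilon=1$ otherwise. Then, with an absolute implied constant,
\[
|\RC|=\frac{2\,(d-1)!}{\varepsilon\,z_{p'}}\bigl(1+O(1/d)\bigr).
\]
\end{theorem}

One case is not settled exactly. In a disconnected stratum of quadratic differentials, Theorem~\ref{thm:exact} gives only the sum of the cardinalities over the components. Up to marked points, this concerns eight exceptional strata and the strata that have a hyperelliptic component besides another one. We separate these components only asymptotically.

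Section~\ref{sec:words} recalls the classification of Rauzy classes and restates irreducibility. Section~\ref{sec:blocks} interprets the series \eqref{eq:series}, and Section~\ref{sec:exact} proves Theorem~\ref{thm:exact}. Theorems~\ref{thm:quad} and~\ref{thm:ab} are proved in Sections~\ref{sec:quad} and~\ref{sec:ab}.

\subsection*{Proofs overview}

Delecroix counts all permutations and then removes the reducible ones, using their unique factorization. We follow the same two steps. Our strands generalize his markings, and our operators generalize the deletion of a letter used in \cite{Boc,Del}.

Two difficulties are new. First, a reducible generalized permutation is not simply a concatenation of irreducible ones. We replace unique factorization by the Euler characteristic of the cone of obstructions to heights. Second, lengths need not exist. This accounts for the term $2\,\Phi(K',M')$.

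For the asymptotics, we show that $W(m,p')$ counts all generalized permutations with the given data. The enumeration of one-face maps \cite{WL,GS} lets us reveal a random one letter by letter, and we show that it is almost always irreducible.

\section{Generalized permutations and flat surfaces}\label{sec:words}

\subsection{Words and profiles}

A \emph{word} consists of two finite, possibly empty, lines $T$ and $B$ of \emph{sides}, together with a \emph{pairing} $\iota$, that is, a fixed point free involution of the sides. A generalized permutation is a word with both lines non-empty. Here $T$ is the top line read from right to left and $B$ is the bottom line read from left to right, so that $TB$ goes once around the polygon. A similar convention is used in \cite{AR}.

Let $R$ and $L$ be the first sides of $T$ and $B$, and let $\varphi$ be the cyclic successor map of $TB$. Identify each side with the corner preceding it. Then $R$ and $L$ are the right and left endpoints, and the vertices of the surface are the cycles of
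\[
\sigma=\varphi\,\iota .
\]
Each corner other than $L$ and $R$ contributes one vertical separatrix. So the parts of the profile are the numbers of points other than $L,R$ in the cycles of $\sigma$, and the left part comes from the cycle of $L$. We use this as the definition for reducible generalized permutations, whose parts may be zero.

\subsection{Classification of Rauzy classes}

\begin{theorem}[\cite{Boi,Lan,CM}]\label{thm:class}
Two irreducible generalized permutations lie in the same Rauzy class if and only if their suspensions lie in the same connected component of a stratum and they have the same left part.

Apart from finitely many exceptions, a stratum of quadratic differentials without marked points is either connected or has two components, exactly one of which is hyperelliptic. In the second case it has at most four singularities.
\end{theorem}

Each surface in a hyperelliptic component has an involution that preserves the quadratic differential and whose quotient is a sphere.

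\subsection{The cone of obstructions}

For a generalized permutation $w$, let $\Gamma(w)$ be the cone of real functions $\psi$ on the sides such that
\begin{enumerate}
\item $\psi\circ\iota=-\psi$;
\item $\psi$ is non-decreasing along $T$ and along $B$;
\item $\psi(\text{last side of }B)=-\psi(R)\ge0$.
\end{enumerate}
The next lemma is a linear form of the criterion of \cite{BL}.

\begin{lemma}\label{lem:cone}
The cone $\Gamma(w)$ contains no line. It equals $\{0\}$ if and only if $w$ is quadratic and admits heights. A quadratic $w$ admits lengths if and only if it has both a top double and a bottom double.
\end{lemma}

\begin{proof}
If $\pm\psi\in\Gamma(w)$, then $\psi$ is constant on each line and vanishes by (3). If $w$ has no double, the function equal to $-1$ on $T$ and to $1$ on $B$ lies in $\Gamma(w)$.

Assume that $w$ is quadratic. Let $h_i$ and $h'_j$ be the proper partial sums of $\tau$ from the left, on top and bottom, and let $h,h'$ be the total sums. By the theorem of the alternative, heights fail to exist exactly when there is an identity of linear forms
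\[
\sum_i c_ih_i-\sum_jc'_jh'_j+b\,(h-h')=0,
\]
with $b$ real and $c_i,c'_j\ge0$ not all zero. Let $\psi$ record the coefficient that each side receives on the left. Then the $c_i$ and $c'_j$ are the increments of $\psi$ along $T$ and $B$. Moreover $\psi$ equals $b$ at $R$ and $-b$ at the last side of $B$. The identity itself is condition (1).

If $b>0$, then $\psi$ is positive on $T$ and negative on $B$, which is impossible since there is a double. For the same reason, $\psi=0$ if $\psi$ is constant on each line. So these identities correspond to the non-zero elements of $\Gamma(w)$.

Finally, the condition on lengths says that the top doubles and the bottom doubles have the same total length.
\end{proof}

\section{Enumerating words and blocks}\label{sec:blocks}

\subsection{Weights}

Consider $k$ lines of sides with a pairing. A line with $n$ sides has $n+1$ \emph{gaps}, including an initial and a final one. From a non-final gap, take the side $e$ that follows it and step to the gap that follows $\iota e$. This is a bijection from the non-final gaps to the non-initial gaps. So the gaps split into cycles and $k$ strands. Strand $i$ goes in $\ell_i$ steps from the initial gap of line $i$ to the final gap of some line $\rho(i)$. The \emph{weight} of the system is
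\[
u^\ell[\rho]\prod_{\text{cycles}}x_{\text{length}}\in\VV_k .
\]
Its degree is the number of sides, and $\ell_i=0$ exactly when line $i$ is empty.

A word is the case $k=2$, with lines $T,B$. A \emph{block} is a system of four lines $T^-,B^-,T^+,B^+$, in this order, in which every pair joins a negative line to a positive line. The product of a block and a word $(T,B)$ is the word
\[
(T^-\,T\,T^+,\ B^-\,B\,B^+).
\]
By construction, its weight is given by the action of $\VV_4$ on $\VV_2$.

For a generalized permutation, the stepping map becomes $\sigma$ once the extreme gaps are glued into the corners $L$ and $R$. If $\rho=(1\,2)$, the two strands close up into the cycles of $R$ and of $L$. If $\rho=\mathrm{id}$, they form one cycle that contains both. Thus $\cl$ sends the weight to $y_mx_{p'}$.

\subsection{Inserting a letter}

\begin{proposition}\label{prop:series}
The series in \eqref{eq:series} are the following sums of weights.
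\begin{itemize}
\item $M$ counts all words, and $M'$ the words without a bottom double.
\item $K$ counts all blocks, and $K'$ the blocks with no pair between $B^-$ and $B^+$.
\item $E$ counts the blocks with $T^-$ and $B^+$ empty.
\end{itemize}
\end{proposition}

\begin{proof}
Put a new side $e$ at the beginning of line $i$, and put its partner in an old gap $g$. This splits $g$ into $g^-$ and $g^+$. The new initial gap of line $i$ steps to $g^+$, and $g^-$ steps to the gap following $e$, where the old strand $i$ started. The other steps are unchanged. There are three cases.
\begin{itemize}
\item The gap $g$ is one of the $r$ gaps of a cycle. The cycle is absorbed, and strand $i$ gets length $\ell_i+r+2$.
\item The gap $g$ is reached after $a$ steps on strand $i$. A cycle of length $a+1$ is created, and strand $i$ gets length $\ell_i-a+1$.
\item The gap $g$ is reached after $a$ steps on strand $j\ne i$. The strands $i$ and $j$ exchange their exits, and get lengths $\ell_j-a+1$ and $\ell_i+a+1$.
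\end{itemize}
These are the three sums of \eqref{eq:partial}. In a block, with $i\le2$, the gap $g$ must lie in a positive line. Positive and negative gaps alternate along strands and cycles, and this gives $\nabla_i$.

Every non-empty word or block comes from a unique insertion, either with $i=1$, or with $i=2$ and line $1$ remaining empty. This proves the equations for $M$ and $K$, and the claim for $E$.

An insertion with $i=1$ neither creates nor destroys a forbidden pair. When line $1$ is empty, a word without bottom doubles is empty, and a block with no pair between $B^-$ and $B^+$ has $B^+$ empty. This proves the equations for $M'$ and $K'$.
\end{proof}

\section{From blocks to the cardinality of Rauzy classes}\label{sec:exact}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Fix a generalized permutation $w$. Put two functions satisfying (1) in the same \emph{cell} if one is obtained from the other by composing with an odd increasing bijection of $\mathbb R$. The cell of a function with $r$ distinct positive values is an open simplicial cone of dimension $r$, and $\Gamma(w)$ is a union of cells.

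If $\Gamma(w)\neq\{0\}$, it is the cone over a compact convex polytope, by Lemma~\ref{lem:cone}. The non-zero cells triangulate this polytope, whose Euler characteristic is $1$. Therefore
\begin{equation}\label{eq:euler}
\sum_{\text{cells in }\Gamma(w)}(-1)^r=
\begin{cases}1&\text{if }\Gamma(w)=\{0\},\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $\psi$ satisfy (1) and (2), with positive values $v_1<\dots<v_r$. The sides where $\psi=\pm v_i$ form a non-empty block $\kappa_i$, whose positive lines carry the value $v_i$. The sides where $\psi=0$ form a word $w_0$. This is a bijection between the cells satisfying (1) and (2) and the factorizations
\[
w=\kappa_r\cdots\kappa_1\,w_0
\]
with non-empty blocks. Condition (3) holds in exactly one of two ways.
\begin{itemize}
\item The common value in (3) is $0$. Then all the blocks have $T^-$ and $B^+$ empty, and both lines of $w_0$ are non-empty.
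\item The common value is $v_j$. Then $\kappa_r,\dots,\kappa_{j+1}$ have $T^-$ and $B^+$ empty, and in $\kappa_j$ both $T^-$ and $B^+$ are non-empty.
\end{itemize}
Conversely, every product of one of these two kinds has both lines non-empty. Multiply \eqref{eq:euler} by the weight of $w$ and sum over $w$. By Proposition~\ref{prop:series}, the words with $\Gamma(w)=\{0\}$ have total weight
\[
\sum_{a\ge0}(1-E)^a\Bigl(M_\circ-K_\circ\sum_{b\ge0}(1-K)^bM\Bigr)=\Phi(K,M).
\]

A product has no bottom double exactly when $w_0$ has none and no block has a pair between $B^-$ and $B^+$. So the same argument shows that $\Phi(K',M')$ counts the words with $\Gamma(w)=\{0\}$ and no bottom double. Exchanging the lines of the table preserves the profile, the left part and the existence of heights. Hence, after applying $\cl$, the words with $\Gamma(w)=\{0\}$ and no top double give the same series. A quadratic word cannot lack both kinds of doubles, so Lemma~\ref{lem:cone} completes the proof.
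\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:total}]
Give weight $t$ to each letter, so that the action of blocks becomes multiplication. A word is a pairing together with a cut. A block is a bijection between two lines together with a cut in each. This gives $E$, $K$, $K_\circ$, $M$ and $M_\circ$.

With $n$ letters, a word has $2n+2$ gaps and a block has $n+2$ positive gaps. So the coefficients satisfy $M'_{n+1}=(2n+2)M'_n$ and $K'_{n+1}=(n+1)!+(n+2)K'_n$. To obtain $M'_\circ$ and $K'_\circ$, remove the $(2n-1)!!$ words with $B$ empty and the $(n+1)!$ blocks with $B^+$ empty.
\end{proof}

\section{Asymptotics for quadratic differentials}\label{sec:quad}

In this section $C$ and $c$ denote positive absolute constants, and $d$ is large.

\subsection{One-face pairings}

Let $\sigma$ be a permutation of $2n$ points with cycle lengths $\mu_1,\dots,\mu_v$. A pairing $\iota$ is \emph{one-face} if $\varphi=\sigma\iota$ is a single cycle. Let $G(\sigma)$ be the number of one-face pairings, and let $\PP_\sigma$ be the uniform measure on them when $G(\sigma)>0$. The count of one-face maps with given vertex degrees (\cite{WL,GS}, see also \cite{CFF}) can be written as
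\begin{equation}\label{eq:GS}
G(\sigma)=\frac{(n-1)!}{2^{n+1}}\,[t^{n+1}]\prod_{i=1}^vD_{\mu_i}(t).
\end{equation}

The polynomial $D_k/2$ counts the odd subsets of a $k$-set by size. Let $X$ be the total size of independent uniform odd subsets of the cycles of $\sigma$. Then $G(\sigma)=2^{n-1}(n-1)!\,\Pr(X=n+1)$. If $\sigma$ has $f$ fixed points, and $h$ points in cycles of length at most $2$, then
\[
\mathbb E X=n+f/2,\qquad \operatorname{Var}X=(2n-h)/4 .
\]
The zeros of $D_k$ are purely imaginary. Hence $Y=(X-v)/2$ is a sum of independent Bernoulli variables. We use two facts about such sums, for which see \cite{Pit}. Their law is unimodal, and each mode is at distance less than $1$ from the mean (Darroch). Also, if $s^2=\operatorname{Var}Y>0$, then uniformly in $k$ (Platonov)
\[
\Pr(Y=k)=\frac{1}{s\sqrt{2\pi}}\,e^{-(k-\mathbb EY)^2/2s^2}+O(s^{-2}).
\]
With Stirling's formula, the second fact gives
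\begin{align}
G(\sigma)&\le C\,\frac{(2n-1)!!}{n}&&\text{if }h\le n,\label{eq:upper}\\
G(\sigma)&=\frac{(2n-1)!!}{n}\Bigl(e^{-f^2/4n}+O(n^{-1/2})\Bigr)&&\text{if }h=O(\sqrt n)\text{ and }n-v\text{ is odd}.\label{eq:llt}
\end{align}

Suppose now that $k<n$ pairs are prescribed. Let $F$ be their union and let $\iota_F$ be the product of the $k$ transpositions. Let $\sigma_F$ be the first return map of $\sigma\iota_F$ to the complement of $F$. For any pairing $\iota$ containing these pairs, the first return map of $\sigma\iota$ to that complement is $\sigma_F\iota$. So the number of one-face extensions is $0$ if a cycle of $\sigma\iota_F$ lies inside $F$, and $G(\sigma_F)$ otherwise.

In particular, conditioning $\PP_\sigma$ on these pairs gives $\PP_{\sigma_F}$. Note that at most $2k$ cycles of $\sigma_F$ are not cycles of $\sigma$.

\begin{lemma}\label{lem:edge}
Let $n\ge2$ and $x\ne y$.
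\begin{enumerate}
\item[(a)] We have $\PP_\sigma(\iota x=y)\le2/(n-1)$.
\item[(b)] If $\sigma$ has at least three fixed points, $y$ is one of them and $x$ is not, then $\PP_\sigma(\iota x=y)\ge1/(3n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $F=\{x,y\}$. Passing to $\sigma_F$ either merges two cycles of lengths $a,b$ into one of length $a+b-2$, or splits a cycle of length $a+b+2$ into two of lengths $a,b$. If a new length is zero, the probability is zero. By \eqref{eq:GS}, assertion (a) follows from the coefficientwise inequalities
\[
t\,D_{a+b-2}\le D_aD_b,\qquad t\,D_aD_b\le D_{a+b+2}.
\]
For the first, an odd subset of a union of two sets of sizes $a-1$ and $b-1$ meets exactly one of them evenly, and we add a new point to that one. For the second, we add either of two new points to the union of two odd subsets.

For (b), let $x$ lie in a cycle of length $a\ge2$. Pascal's rule gives $\binom{a-1}{i}\le\binom{a-1}{i-1}+\binom{a-1}{i+1}$, and hence $D_a\le(2+t^2)D_{a-1}$ coefficientwise. Let $\sum c_jt^j$ be the product in \eqref{eq:GS} for $\sigma_F$. Then
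\[
\PP_\sigma(\iota x=y)\ge\frac1{n-1}\cdot\frac{c_n}{2c_n+c_{n-2}} .
\]
Since $\sigma_F$ has at least two fixed points, its variable $X$ has mean at least $n$. This variable has the parity of $n$, so its modes are at least $n$. Thus $c_{n-2}\le c_n$.
\end{proof}

\subsection{Generalized permutations with a given profile}

Fix the profile $(m)\uplus p'$ of a stratum. Fix a permutation of $2d-1$ points with cycle type $(m+1)\uplus p'$, and a point $L$ in a cycle of length $m+1$. Inserting a new point $R$ after any of the $2d-1$ points gives a permutation $\sigma$. We call these $2d-1$ permutations \emph{admissible}. For each of them, $d-v=2g-1$ is odd.

An admissible $\sigma$ and a one-face pairing define a generalized permutation with the given data, obtained by cutting the cycle $\sigma\iota$ before $R$ and before $L$. Each such generalized permutation arises exactly $z_{p'}$ times, once for each way of labeling its corners.

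\begin{proposition}\label{prop:W}
The number of generalized permutations with profile $(m)\uplus p'$ and left part $m$ is $z_{p'}^{-1}\sum_\sigma G(\sigma)=W(m,p')$.
\end{proposition}

\begin{proof}
Inserting $R$ in a cycle of length $k$ can be done in $k$ ways, and it replaces $D_k$ by $D_{k+1}$. One checks that $kD_{k+1}=k(1+t^2)D_k+t(1-t^2)D_k'$. So the products in \eqref{eq:GS} add up to
\[
(2d-1)(1+t^2)\,\Pi+t(1-t^2)\,\Pi',\qquad\text{where }\Pi=\textstyle\sum_j\Pi_jt^j .
\]
The coefficient of $t^{d+1}$ in this polynomial is $d\,(3\Pi_{d+1}+\Pi_{d-1})$.
\end{proof}

From now on the profile has no part $2$, and $\sigma$ is admissible with $G(\sigma)>0$. Then every cycle of $\sigma$ contains a point other than $L$ and $R$, and every cycle of length $2$ contains $L$ or $R$.

\subsection{Doubles appear early}

For $x\in\{L,R\}$, put $x_j=\varphi^{j-1}x$. Let $\theta_x$ be the largest $k$ such that no two of $x_1,\dots,x_k$ are paired. Since $x_{j+1}=\sigma\iota x_j$, the event $\theta_x\ge k$ is decided by revealing $\iota x_1,\dots,\iota x_{k-1}$ in turn.

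\begin{lemma}\label{lem:early}
For all $k$ we have $\PP_\sigma(\theta_x\ge k)\le Ce^{-ck/\sqrt d}$.
\end{lemma}

\begin{proof}
As $\theta_x\le d$, it is enough to treat $k\le d/20$. Let $f$ be the number of fixed points of $\sigma$.

\emph{Case $f\le\sqrt d$.} Let $\nu_k$ be the number of sequences $(y_1,\dots,y_k)$ such that the $2k$ points $y_j,\sigma y_j$ are distinct. To extend a sequence with underlying set $Z$, we must avoid $Z\cup\sigma Z\cup\sigma^{-1}Z$ and the fixed points. The number of extensions therefore lies between $2d-3k-f$ and
\[
2d-3k+\#\{(i,j):y_j=\sigma^2y_i\}.
\]
The lower bound gives $\nu_k\ge d\,\nu_{k-1}$. In the upper bound, at most two pairs have $i=j$, and each pair with $i\ne j$ occurs for at most $\nu_{k-1}$ sequences. Hence
\[
\nu_{k+1}\le(2d-3k+2+k^2/d)\,\nu_k\le\bigl(2d-\tfrac52k+2\bigr)\nu_k .
\]
It follows that $\nu_k\le Ce^{-k^2/8d}\,(2d-1)!!/(2d-2k-1)!!$.

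If $\theta_x\ge k+1$, then $y_j=\iota x_j$ is such a sequence, and it determines $k$ pairs. The resulting $\sigma_F$ has at most $f+4+4k\le d-k$ points in cycles of length at most $2$. By \eqref{eq:upper} for $\sigma_F$ and \eqref{eq:llt} for $\sigma$, we get $\PP_\sigma(\theta_x\ge k+1)\le Ce^{-k^2/8d}$, which suffices.

\emph{Case $f>\sqrt d$.} Condition on the first $j-1$ pairs, with union $F$, and suppose that $\theta_x\ge j$, where $j\le d/20$. A fixed point of $\sigma$ comes right after its partner in the cycle $\varphi$, and $x_1$ is not fixed. So no fixed point of $\sigma$ lies in $F$.

Suppose that $x_j$ is not fixed by $\sigma_F$. By Lemma~\ref{lem:edge}(b), with probability at least $f/(3d)$ its partner is a fixed point of $\sigma$. In that event $\theta_x=j$.

Suppose that $x_j$ is fixed by $\sigma_F$. Its partner cannot be fixed by $\sigma_F$. By Lemma~\ref{lem:edge}(a), the partner lies in a $2$-cycle of $\sigma_F$ with probability at most $2(4j+4)/(d-j)\le1/2$. Otherwise it lies in a cycle of length at least $3$. Then either $\theta_x=j$, or $x_{j+1}$ lies in the merged cycle, which has length at least $2$, and the previous paragraph applies at the next step.

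In both situations $\PP_\sigma(\theta_x\ge j+2\mid\theta_x\ge j)\le1-f/(6d)$, and the lemma follows.
\end{proof}

\subsection{Reducible generalized permutations are rare}

\begin{lemma}\label{lem:lengths}
Under $\PP_\sigma$, the probability that $T$ or $B$ has no double is $O(d^{-1/2})$. If the profile has no pole and $R\notin\{\sigma L,\sigma^2L\}$, this probability is at least $cd^{-1/2}$.
\end{lemma}

\begin{proof}
Take $x=L$. If $B$ has $k$ sides and no double, then $\theta_L\ge k$ and $\iota x_k=\sigma^{-1}R$. By Lemmas~\ref{lem:edge}(a) and~\ref{lem:early}, the probability that $B$ has no double is at most
\[
\sum_{k\le d/2}\frac{2}{d-k}\,Ce^{-ck/\sqrt d}+\PP_\sigma(\theta_L>d/2)=O(d^{-1/2}).
\]
The same argument applies to $T$.

For the lower bound, let $k\le\sqrt d$. Choose $y_1,\dots,y_{k-1}$ so that the triples $\{y_j,\sigma y_j,\sigma^2y_j\}$ are disjoint and avoid $L$, $\sigma L$, $\sigma^{-1}R$ and $R$. There are at least $(2d-5k-12)^{k-1}\ge c\,(2d)^{k-1}$ choices. Put $x_1=L$, $x_{j+1}=\sigma y_j$ and $y_k=\sigma^{-1}R$, and prescribe the $k$ disjoint pairs $\{x_j,y_j\}$.

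Under $\sigma\iota_F$, each $x_j$ eventually leads to $R\notin F$, and no $y_j$ is sent to a $y_i$. So no cycle lies inside $F$, and $\sigma_F$ satisfies the parity condition in \eqref{eq:llt}. By \eqref{eq:llt}, the probability that $B$ has $k$ sides and no double is at least $c/d$. It remains to sum over $k$.
\end{proof}

\begin{lemma}\label{lem:heights}
Under $\PP_\sigma$, the probability that the word is quadratic and admits no heights is $O(1/d)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cone}, there is a non-zero $\psi\in\Gamma(w)$. Replacing $\psi$ by its sign, we may assume that its values lie in $\{-1,0,1\}$. It has $n$ positive and $n$ negative points, for some $n\ge1$. Since $\psi(y)-\psi(\varphi^{-1}y)=\psi(y)+\psi(\sigma^{-1}y)$, it has two properties that depend only on $\sigma$.
\begin{enumerate}
\item[(i)] We have $\psi(y)+\psi(\sigma^{-1}y)\ge0$ for $y\notin\{L,R\}$, with at most four strict inequalities.
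\item[(ii)] We have $\psi(z)=\psi(\sigma^{-1}z)=-1$ for some $z\in\{L,R\}$.
\end{enumerate}
In (ii), take $z=R$ if $\psi(R)=-1$. Otherwise $\psi\ge0$ on $T$ and $\psi\le0$ on $B$, and $z=L$ works.

The negative points form initial segments of $T$ and $B$ and contain no pair. So $\max(\theta_L,\theta_R)\ge n/2$, and by Lemma~\ref{lem:early} the range $n>d^{3/4}$ contributes $O(1/d)$. For $n\le d^{3/4}$, Lemma~\ref{lem:edge}(a) shows that a given $\psi$ satisfies $\psi\circ\iota=-\psi$ with probability at most $n!\,(4/d)^n$. We now count the functions $\psi$.

Let $40\le n\le d^{3/4}$. There are $O(d^4)$ choices for the strict inequalities in (i) and for the values of $\psi$ on the cycles that contain them, $L$ or $R$. On any other cycle, $\psi$ vanishes or alternates in sign. An alternating cycle has length at least $4$, so there are at most $n/2$ of them. Each is determined by one of its negative points. This leaves at most $\sum_{j\le n/2}\binom{2d}{j}\le(4ed/n)^{n/2}$ choices. The contribution of this range is
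\[
O(d^4)\sum_{40\le n\le d^{3/4}}(64en/d)^{n/2}=O(1/d).
\]

Let $n<40$. Cut the support of $\psi$ into maximal runs of $\sigma$-consecutive points. By (i), each run avoiding $L$ and $R$ contains a positive point. The run of the point $z$ in (ii) also contains one. Indeed, if $\sigma^{-1}z\notin\{L,R\}$, then $\sigma^{-2}z$ is positive. Otherwise $\sigma z\notin\{L,R\}$, and $\sigma z$ is positive. So at most $n-1$ runs avoid $L$ and $R$, and there are $O(d^{n-1})$ functions $\psi$. Their contribution is $O(1/d)$.
\end{proof}

\subsection{Hyperelliptic components}

\begin{lemma}\label{lem:hyp}
At most $Ce^{-cd}(2d-1)!!$ irreducible quadratic generalized permutations on $d$ letters lie in hyperelliptic components without marked points.
\end{lemma}

\begin{proof}
Let $S$ be a suspension of such a word, $\Sigma$ its set of singularities, and $J$ its hyperelliptic involution. We have $|\Sigma|\le4$, so the genus is large. Each letter $\alpha$ gives a loop $\alpha^*$ that crosses the side $\alpha$ once and no other side. These loops form a basis of $H_1(S\setminus\Sigma;\FF_2)$. We have $\alpha^*\cdot\beta^*=1$ exactly when the letters $\alpha$ and $\beta$ interlace in $TB$.

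Divide the letters into three families: top doubles, bottom doubles, and the others. Fix a top double $\alpha_0$ and a bottom double $\beta_0$. According to the family of $\alpha$, let $v_\alpha\in H_1(S;\FF_2)$ be the class of $\alpha^*+\beta_0^*$, of $\alpha^*+\alpha_0^*$, or of $\alpha^*$. Within a family we have $v_\alpha\cdot v_\beta=\alpha^*\cdot\beta^*$. The kernel of $H_1(S\setminus\Sigma;\FF_2)\to H_1(S;\FF_2)$ has dimension at most $3$, so at most four letters of a family give the same class.

Recall that $H_1(S;\FF_2)$ is the space of even sets of Weierstrass points modulo complement, and that the intersection form is the parity of the intersection of sets. Since suspension data form a convex set, this identification does not depend on them. We claim that each non-zero $v_\alpha$ is a set of two points.

To see this, add a large number to the lengths of the one or two letters in the definition of $v_\alpha$. In the zippered rectangle picture \cite{BL}, their rectangles become very wide. They are glued to themselves or to each other with a bounded shift. So they contain a flat cylinder with core $v_\alpha$ and with more than half of the area. The maximal cylinder containing it must be preserved by $J$. As $J$ acts by $-1$ on integral homology, it reverses the core. The core is therefore the lift of an arc between two branch points, which proves the claim.

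Suppose that, in one family, a letter $\alpha$ interlaces several letters $\beta$ no two of which interlace. Each $v_\beta$ contains exactly one point of $v_\alpha$, and two of them that contain the same point are equal. So there are at most two classes $v_\beta$, and at most eight letters $\beta$. Thus no family contains a letter that interlaces nine pairwise non-interlacing letters.

Now take a uniform generalized permutation among all $(2d-1)(2d-1)!!$, and condition on the family of each side. Some family has at least $d/3$ letters. Its pairing can be sampled by giving independent uniform positions, in the appropriate lines, to the two sides of each letter. Disjoint groups of ten letters then form the forbidden pattern independently, each with a fixed positive probability. So the pattern is absent with probability at most $Ce^{-cd}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quad}}

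Proposition~\ref{prop:W} gives $|\RC|\le W(m,p')$. The lower bound is trivial for bounded $d$, after enlarging $C$. For large $d$, Lemmas~\ref{lem:cone}, \ref{lem:lengths} and~\ref{lem:heights} give
\[
N(m,p')\ge(1-Cd^{-1/2})\,W(m,p').
\]
If $f=O(\sqrt d)$, then \eqref{eq:llt} applies to each admissible $\sigma$, and
\begin{equation}\label{eq:Wasym}
W(m,p')=\frac{2\,(2d-1)!!}{z_{p'}}\Bigl(e^{-f^2/4d}+O(d^{-1/2})\Bigr).
\end{equation}

By Theorem~\ref{thm:class}, we have $|\RC|=N(m,p')$ unless the stratum has a hyperelliptic component. In that case $p'$ has at most three parts, so $W(m,p')\ge c\,(2d-1)!!/d^3$ by \eqref{eq:Wasym}. By Lemma~\ref{lem:hyp}, the hyperelliptic class is then an exponentially small fraction of $W(m,p')$. This proves the first and the last assertions.

If there is no pole, the numbers $G(\sigma)$ are all comparable, by \eqref{eq:llt}. The lower bound in Lemma~\ref{lem:lengths} applies to all but two of the admissible $\sigma$, and gives the remaining assertion. \qed

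\section{Asymptotics for Abelian differentials}\label{sec:ab}

Profiles are now partitions of $d-1$, and $l(q)$ denotes the number of parts of $q$. For a partition $q$ of $n$, let $c(q)$ be the number of factorizations of a permutation of type $q$ into two $n$-cycles. We use the following results of \cite[Sections 4 and 5]{Del}.

Every permutation, irreducible or not, has a \emph{marking}. It is $m|a$, with $0\le a<m$, if the two endpoints are the same singularity, and $m\odot m'$ otherwise. Let $r$ be the list of the unmarked parts, and put $q=(a+1,m-a)\uplus r$ or $q=(m+m'+1)\uplus r$ respectively.
\begin{itemize}
\item There are $c(q)/z_r$ permutations with this marking and these unmarked parts.
\item If all parts are odd, the numbers of those with odd and with even spin parity differ by at most $(d-1)!\,2^{-(d-l(q))/2}/z_r$.
\item In a concatenation, the two parts $b,b'$ that meet at the junction merge into a part $b+b'+1$, and the other parts are kept. The marking is of type $m|a$ exactly when both markings are. In that case the indices $a_1,a_2$ of the factors give $a=a_1+a_2+1$.
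\end{itemize}
We also use Boccara's formula \cite{Boc}. If $n-l(q)$ is even, then
\[
c(q)=\frac{2\,(n-1)!}{n+1}\sum_{I}(-1)^{s(I)+|I|}\binom{n}{s(I)}^{-1},
\]
where $I$ runs over the sets of parts that avoid one fixed part, and $s(I)$ is the sum of $I$.

\begin{proof}[Proof of Theorem~\ref{thm:ab}]
Consider a partition of an integer at most $n$, with at most two parts equal to $1$. Let $A_i$ be the number of sets of parts with sum at most $i$. For $i\le j\le n/2$ we have $A_i\le4(i+1)\binom{\lfloor n/2\rfloor}{\lfloor i/2\rfloor}$. Vandermonde's identity then gives
\begin{equation}\label{eq:A}
A_i\binom nj^{-1}\le4(i+1)\binom{\lceil n/2\rceil}{j-\lfloor i/2\rfloor}^{-1}.
\end{equation}
Take $i=j$, and pass to the complement of $I$ when $s(I)>n/2$. Boccara's formula yields
\begin{equation}\label{eq:c}
c(q)=2\,(n-2)!\,\bigl(1+O(1/n)\bigr)
\end{equation}
whenever $n-l(q)$ is even and $q$ has at most two parts $1$. Estimates of this kind go back to Stanley \cite{Sta}.

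Fix a marked profile with no part $1$, with unmarked parts $r$. A reducible permutation with these data is a concatenation of two factors. Let the smaller one have $j$ letters. Then $j\ge2$, since a factor with one letter would produce a part $0$. Both factors have their unmarked parts $r_1,r_2$ inside $r$, so \eqref{eq:c} applies to them.

The smaller factor has $O(j^2)$ possible markings, and its unmarked parts have sum at most $j-1$. The data of the other factor are then determined up to one more choice. This is its index $a$ if it has one, or the part $b$ created at the junction if both markings are of type $\odot$. The quotient $z_r/(z_{r_1}z_{r_2})$ is the number of ways to select the corresponding parts of $r$, multiplied by $b$ in the latter case. So the extra choice has total weight $O(d)$. The number of reducible permutations is therefore at most
\[
\frac{C}{z_r}\sum_{2\le j\le d/2}d\,j^2A_{j-1}\,(j-2)!\,(d-j-2)!
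\le C\,\frac{(d-2)!}{z_r}\;d\sum_{2\le j\le d/2}A_{j-1}\binom dj^{-1}.
\]
By \eqref{eq:A}, the last sum is $O(d^{-2})$. Hence there are $2(d-2)!\,z_r^{-1}(1+O(1/d))$ irreducible permutations with the given marked profile. If all parts are odd, then $l(q)\le d/3+2$, so each spin parity takes half of them up to the same error.

Now sum over the markings with left part $m$. The markings $m|a$ contribute $m/z_{p'}$ to $\sum z_r^{-1}$, and the markings $m\odot m'$ contribute $(d-1-m)/z_{p'}$. The total is $(d-1)/z_{p'}$.

By \cite{KZ,Boi}, for large $d$ the class $\RC$ consists of all these irreducible permutations, or of those with one spin parity, apart from a possible hyperelliptic class. That class has $2^{d-1}-1$ elements and occurs only when $p'$ has at most one part, so it is negligible.
\end{proof}

\end{document}
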